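\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{example}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{corollary}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\TG}{\mathbf{G}_2}
\newcommand{\Vt}{\mathbf{V}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\skl}{skl}

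\title{The Hopf algebra of 2-graphs without insertions:\\
central identity and antipode from one matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Feynman diagrams of matrix and tensor field theories are 2-graphs.
Th\"urigen showed that they generate a Hopf algebra, and that the coproduct of their perturbative series obeys a central identity.
Here I give a short proof of both theorems in full generality.
I fix the vertices and let the edges vary.
The resulting 2-graphs fill a finite triangular matrix on which the coproduct acts as matrix multiplication.
Summing a row of this matrix gives the central identity, and inverting it gives the antipode.
The proof needs no insertion of diagrams and no groupoids.
Its only tools are the orbit-stabilizer theorem, the multinomial theorem and the inverse of a triangular matrix.
\end{abstract}

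\section{Gluing in combinatorially non-local field theories}

Perturbative renormalization is organized by a Hopf algebra of Feynman diagrams~\cite{CK}.
In a combinatorially non-local field theory each interaction is itself a graph, and the diagrams carry strands along their edges.
Th\"urigen~\cite{Th} calls such diagrams \emph{2-graphs} and proves two theorems about them.
They generate a Hopf algebra, with a Hopf subalgebra for every choice of interactions (\cite{Th}, Thm.\,5.1).
Moreover, the coproduct of the series of all 2-graphs replaces each vertex by a Green's function (the \emph{central identity}, \cite{Th}, Thm.\,4.6).
This framework has since been applied to Dyson-Schwinger equations~\cite{HT}.

Most of the work in the central identity lies in the symmetry factors.
For ordinary graphs, van Suijlekom~\cite{vS} controls them by counting insertions and by induction on the number of components of the subgraph.
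Borinsky~\cite{Bo14,Bo18} replaces the induction by a bijection between subgraphs equipped with two isomorphisms and insertions equipped with one.
The proof in~\cite{Th} extends this bijection to 2-graphs, for which it has to define and count a component-sensitive kind of insertion.
A second route, due to G\'alvez-Carrillo, Kock and Tonks for trees~\cite{GKT} and to Kock and Weber for operads~\cite{KW}, derives such identities from an equivalence of groupoids.
There the symmetry factors come out automatically, once homotopy pullbacks and homotopy cardinality have been set up and the diagrams have been fitted into that setting.

The aim of this note is to show that neither apparatus is needed.
Fix a collection $R$ of vertices with open legs, and let $W(R)$ be the sum of the 2-graphs obtained by gluing some of the legs, in all possible ways and each with coefficient one.
To choose a set of edges together with a subset $A$ is to choose $A$ first and then to glue some of the legs that are left.
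Writing $[R,A]$ for the 2-graph with edges $A$ and $R/A$ for the result of shrinking these edges, this says
\begin{equation}\label{eq:intro}
\Delta W(R)=\sum_A\,[R,A]\otimes W(R/A)\,.
\end{equation}
This finite identity contains no symmetry factor, and the central identity follows on dividing it by $|\Aut R|$ and summing over $R$.
The 2-graphs in Eq.\,\eqref{eq:intro} are entries of one triangular matrix.
The same matrix gives the bialgebra axioms, which \cite{Th} takes over from ordinary graphs, and it gives the antipode, which is constructed there by a convolution series.

The ingredients have a history.
Obtaining symmetry factors from orbits of Wick pairings is classical~\cite{BIZ}, and Eq.\,\eqref{eq:intro} is a diagrammatic counterpart of performing a Gaussian integral in two steps~\cite{Co}.
The view of a graph as an arrow between collections of vertices comes from~\cite{BM,KaW}, and it is used to construct bialgebras in~\cite{GKaT}.
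That a diagram with a subdiagram amounts to a composable pair is also the idea behind~\cite{GKT,KW}.
Antipodes as inverses in incidence algebras go back to Schmitt~\cite{Sch}, see~\cite{FG} for Feynman graphs.
Triangular coproduct matrices and their inverses are used in~\cite{EG,EGGV,EM} to compute in a Hopf algebra that is already given.
What I add is to index such a matrix by the gluings of fixed vertices, so that both theorems of~\cite{Th} can be read off from it.
No result from these papers is used in the proofs.

Sec.\,\ref{sec:basis} describes 2-graphs as gluings, and Sec.\,\ref{sec:contraction} proves the one property of contraction that is needed.
The matrix is introduced in Sec.\,\ref{sec:central}, where it yields the bialgebra and the central identity (Thm.\,\ref{th:central}).
In Sec.\,\ref{sec:hopf} I invert it to obtain the Hopf algebra (Thm.\,\ref{th:hopf}) and test the formulas on the quartic matrix vertex.

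\section{Combinatorial basis: residues and gluings}\label{sec:basis}

The objects are those of~\cite{Th}, with no restriction on the vertices or on the number of strands.

\begin{defin}[2-graph]
A \emph{2-graph} consists of finite sets $\V,\Hh,\Ss$ of \emph{vertices}, \emph{half-edges} and \emph{strand sections}, maps $\nu:\Hh\to\V$ and $\mu:\Ss\to\Hh$, an involution $\iota$ of $\Hh$, and involutions $\sigma_1,\sigma_2$ of $\Ss$, such that
\begin{enumerate}
\item[(1)] $\sigma_1$ has no fixed point and $\nu\mu\sigma_1=\nu\mu$;
\item[(2)] $\mu\sigma_2=\iota\mu$, and $\sigma_2$ fixes $s$ iff $\iota$ fixes $\mu(s)$.
\end{enumerate}
An \emph{isomorphism} is a triple of bijections commuting with these five maps.
The set of isomorphism classes is $\TG$.
Connected components are those of the underlying graph $(\V,\Hh,\nu,\iota)$, and \emph{connected} means having exactly one component.

The \emph{vertex graph} $\gamma_v$ of $v\in\V$ is the ordinary graph whose vertices are the half-edges at $v$ and whose half-edges are the sections at $v$, paired by $\sigma_1$.
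It may be disconnected or empty.
Its automorphisms act on its half-edges as well as on its vertices.
\end{defin}

The maps $\nu,\mu,\sigma_1$ describe the interactions, while $\iota,\sigma_2$ describe how these are joined.
I keep the two kinds of data apart.

\begin{defin}[residue, gluing]
A \emph{residue} is a 2-graph $R$ in which $\iota$, and hence $\sigma_2$, is the identity.
A \emph{stranded edge} on $R$ is an unordered pair of distinct half-edges $h,h'$ together with a bijection between $\mu^{-1}(h)$ and $\mu^{-1}(h')$.
A \emph{gluing} on $R$ is a set of stranded edges of which no two share a half-edge.
The finite set of all gluings on $R$, including the empty one, is $\Gl(R)$.
\end{defin}

Condition (2) says exactly that $(\iota,\sigma_2)$ is a gluing.
So a 2-graph is a pair $(R,E)$ of a residue $R$, its \emph{skeleton}, and a gluing $E\in\Gl(R)$.
An isomorphism $(R,E)\to(R',E')$ is an isomorphism $R\to R'$ that carries $E$ to $E'$.
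I write $\Gamma=[R,E]$ for the isomorphism class and $\skl\Gamma=[R,\emptyset]$ for the class of the skeleton.
A residue with one vertex is the same thing as its vertex graph, and has the same automorphisms.

\begin{lemma}[Wick sum]\label{lem:wick}
Let $R$ be a residue of class $\rho$, and put $W(\rho)=W(R):=\sum_{E\in\Gl(R)}[R,E]$. Then
\begin{equation}\label{eq:wick}
W(\rho)=|\Aut\rho|\sum_{\skl\Gamma=\rho}\frac{\Gamma}{|\Aut\Gamma|}\,.
\end{equation}
\end{lemma}

\begin{proof}
The orbits of $\Aut R$ on $\Gl(R)$ are the classes $\Gamma$ with skeleton $\rho$, and the stabilizer of $E$ is $\Aut(R,E)$.
Hence $\Gamma$ occurs $|\Aut\rho|/|\Aut\Gamma|$ times in $W(\rho)$.
\end{proof}

\section{Contraction in two steps}\label{sec:contraction}

Let $A$ be a gluing on $R$.
Call a half-edge, and the sections on it, \emph{free} if no edge of $A$ uses it.
Every section has a $\sigma_1$-partner, and every section that is not free also has a $\sigma_2$-partner in $(R,A)$.
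These links split the sections into alternating cycles and alternating paths.
Each path joins two distinct free sections in the same component of $(R,A)$, and every free section is an end of exactly one path.
I call these paths the \emph{open strands} of $(R,A)$; they are the external faces of~\cite{Th}.

\begin{defin}[contraction, boundary]
The residue $R/A$ has the connected components of $(R,A)$ as vertices.
Its half-edges and sections are the free ones, with $\mu$ unchanged and each half-edge attached to its component.
Its involution $\sigma_1$ exchanges the two ends of each open strand.

The \emph{subgraphs} of $G=(R,E)$ are the 2-graphs $H=(R,A)$ with $A\subseteq E$, and
\begin{equation}
G/H:=(R/A,\,E\setminus A)\,.
\end{equation}
For $\Gamma=[R,E]$, let $\res\Gamma$ be the class of $R/E$.
If $\Gamma$ is connected, then $\res\Gamma$ has one vertex, whose vertex graph is the \emph{boundary} $\partial\Gamma$.
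\end{defin}

Note that $R/\emptyset=R$.
The following lemma holds all the graph theory behind the two theorems.

\begin{lemma}[two steps]\label{lem:two}
Let $A\in\Gl(R)$.
\begin{enumerate}
\item[(a)] The map $B\mapsto B\setminus A$ is a bijection from the gluings $B\supseteq A$ on $R$ onto $\Gl(R/A)$.
\item[(b)] For such $B$ one has $(R/A)/(B\setminus A)\cong R/B$, by an isomorphism which is the identity on half-edges and sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The notion of a gluing involves only half-edges, sections and $\mu$.
On both sides one chooses a gluing of the half-edges that $A$ leaves free.

(b) Both residues have the half-edges and sections that $B$ leaves free.
Two vertices of $R$ are connected by edges of $B$ iff their components in $(R,A)$ are connected by edges of $B\setminus A$.
This identifies the vertex sets, compatibly with $\nu$.
Finally, cut an open strand of $(R,B)$ wherever it runs along an edge of $B\setminus A$.
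The pieces are open strands of $(R,A)$, that is, single $\sigma_1$-links of $R/A$.
Together with the links that were cut, they form an open strand of $(R/A,B\setminus A)$ with the same two ends.
So $\sigma_1$ agrees as well.
\end{proof}

\section{The gluing matrix and the central identity}\label{sec:central}

Let $\G$ be the $\Q$-vector space with basis $\TG$.
With disjoint union as product and the empty 2-graph $\one$ as unit, it is the polynomial algebra on the connected 2-graphs.
The coproduct and counit of~\cite{Th} are the linear maps
\begin{equation}\label{eq:cop}
\Delta[R,E]=\sum_{A\subseteq E}[R,A]\otimes[R/A,E\setminus A]\,,\qquad
\epsilon[R,E]=\delta_{\emptyset,E}\,.
\end{equation}

\begin{defin}[gluing matrix]
For a residue $R$, the matrix $M=M_R$ has its rows and columns indexed by $\Gl(R)$, and its entries are
\begin{equation}
M(A,B):=\begin{cases}[R/A,\,B\setminus A]&\text{if }A\subseteq B,\\ 0&\text{otherwise.}\end{cases}
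\end{equation}
\end{defin}

Every 2-graph occurs in the first row of such a matrix, since $[R,E]=M_R(\emptyset,E)$.

\begin{proposition}[bialgebra]\label{prop:bi}
For all $A,C\in\Gl(R)$,
\begin{equation}\label{eq:matrix}
\Delta M(A,C)=\sum_{B\in\Gl(R)}M(A,B)\otimes M(B,C)\,,\qquad \epsilon M(A,C)=\delta_{A,C}\,,
\end{equation}
and $\G$ is a bialgebra.
\end{proposition}

\begin{proof}
The formula for $\epsilon$ is its definition.
In the formula for $\Delta$, both sides vanish unless $A\subseteq C$.
In that case the subsets of $C\setminus A$ are the sets $B\setminus A$ with $A\subseteq B\subseteq C$, and by Lemma~\ref{lem:two}(b) the corresponding term of Eq.\,\eqref{eq:cop} is $M(A,B)\otimes M(B,C)$.

Consequently both $(\Delta\otimes\id)\Delta$ and $(\id\otimes\Delta)\Delta$ send $M(\emptyset,E)$ to $\sum_{A,B}M(\emptyset,A)\otimes M(A,B)\otimes M(B,E)$, and both $(\epsilon\otimes\id)\Delta$ and $(\id\otimes\epsilon)\Delta$ fix it.
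A subgraph of a disjoint union is a subgraph of each part, and the parts are contracted separately.
So $\Delta$ is an algebra homomorphism, and clearly $\epsilon$ is one too.
\end{proof}

The perturbative series and the combinatorial Green's functions are
\begin{equation}
X:=\sum_{\Gamma\in\TG}\frac{\Gamma}{|\Aut\Gamma|}\,,\qquad
X^\gamma:=\sum_{\substack{\Gamma\text{ connected}\\ \partial\Gamma=\gamma}}\frac{\Gamma}{|\Aut\Gamma|}\,.
\end{equation}
Products of formal series are well defined because a 2-graph has finitely many factorizations.
Their coproducts are well defined because every left factor in $\Delta\Gamma$ has the skeleton of $\Gamma$, and only finitely many 2-graphs share a skeleton.

\begin{theorem}[central identity]\label{th:central}
\begin{equation}\label{eq:central}
\boxed{\ \Delta X=\sum_{\Gamma\in\TG}\Big(\prod_{v\in\V_\Gamma}|\Aut\gamma_v|\,X^{\gamma_v}\Big)\otimes\frac{\Gamma}{|\Aut\Gamma|}\ }
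\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:two}(a), the sum of row $A$ of $M_R$ is $W(R/A)$.
Take the row $\emptyset$ in Eq.\,\eqref{eq:matrix} and sum over $C$:
\begin{equation}\label{eq:row}
\Delta W(R)=\sum_{B\in\Gl(R)}[R,B]\otimes W(R/B)\,.
\end{equation}
Thus $\Delta$ agrees on $W(R)$ with the linear map $\Theta\mapsto\Theta\otimes W(\res\Theta)$.
Lemma~\ref{lem:wick} gives $X=\sum_\rho W(\rho)/|\Aut\rho|$, where $\rho$ runs over the classes of residues.
So the two maps also agree on $X$.
Sorting the terms by $\rho=\res\Theta$ and using Lemma~\ref{lem:wick} once more,
\begin{equation}\label{eq:sorted}
\Delta X=\sum_{\Theta\in\TG}\frac{\Theta}{|\Aut\Theta|}\otimes W(\res\Theta)
=\sum_\rho\Big(|\Aut\rho|\sum_{\res\Theta=\rho}\frac{\Theta}{|\Aut\Theta|}\Big)\otimes\sum_{\skl\Gamma=\rho}\frac{\Gamma}{|\Aut\Gamma|}\,.
\end{equation}

It remains to evaluate the bracket.
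Let $\rho$ have $n_\gamma$ vertices with vertex graph $\gamma$.
Then $\res\Theta=\rho$ iff $\Theta$ has exactly $n_\gamma$ components with boundary $\gamma$, for every $\gamma$.
Automorphisms permute isomorphic components, so $|\Aut\prod_i\Theta_i^{m_i}|=\prod_i m_i!\,|\Aut\Theta_i|^{m_i}$ for distinct connected $\Theta_i$.
Apply this to $\Theta$, together with the multinomial theorem, and then to $\rho$ itself:
\begin{equation}
\sum_{\res\Theta=\rho}\frac{\Theta}{|\Aut\Theta|}=\prod_\gamma\frac{(X^\gamma)^{n_\gamma}}{n_\gamma!}\,,\qquad
|\Aut\rho|=\prod_\gamma n_\gamma!\,|\Aut\gamma|^{n_\gamma}\,.
\end{equation}
The factorials cancel, and the bracket is $\prod_{v\in\V_\rho}|\Aut\gamma_v|\,X^{\gamma_v}$.
This is Eq.\,\eqref{eq:central}, since $\Gamma$ and its skeleton have the same vertex graphs.
\end{proof}

The restricted identities used in field theory need no further counting.
For a set $\Vt$ of vertex graphs, let $\TG(\Vt)$ be the set of 2-graphs all of whose vertex graphs lie in $\Vt$.
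Let $p$ and $\pi$ be the linear projections that discard the 2-graphs outside $\TG(\Vt)$ and the 2-graphs with a bridge, respectively.
Both are multiplicative.

\begin{corollary}[restricted series]
Write $Y_\Gamma=\prod_{v\in\V_\Gamma}|\Aut\gamma_v|\,X^{\gamma_v}$. Then
\begin{gather}
\Delta X^\gamma=\sum_{\substack{\Gamma\text{ connected}\\ \partial\Gamma=\gamma}}Y_\Gamma\otimes\frac{\Gamma}{|\Aut\Gamma|}\,,\qquad
\Delta(pX)=\sum_{\Gamma\in\TG}pY_\Gamma\otimes\frac{\Gamma}{|\Aut\Gamma|}\,,\\
(\pi\otimes\pi)\Delta(\pi X)=\sum_{\Gamma\text{ bridgeless}}\pi Y_\Gamma\otimes\frac{\Gamma}{|\Aut\Gamma|}\,.
\end{gather}
The three restrictions can also be combined.
\end{corollary}

\begin{proof}
Let $q$ be the projection onto the connected 2-graphs with boundary $\gamma$.
Contraction preserves $\res$ by Lemma~\ref{lem:two}(b), so $\Delta q=(\id\otimes q)\Delta$.
Passing to a subgraph preserves the skeleton, so $\Delta p=(p\otimes\id)\Delta$.
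A bridge of $(R,E)$ is a bridge of $(R,A)$ if it lies in $A$, and of $(R/A,E\setminus A)$ otherwise, so $(\pi\otimes\pi)\Delta\pi=(\pi\otimes\pi)\Delta$.
Now apply the projections to Eq.\,\eqref{eq:central}.
\end{proof}

\section{The Hopf algebra of 2-graphs by matrix inversion}\label{sec:hopf}

A residue $\rho$ satisfies $\Delta\rho=\rho\otimes\rho$ and $\epsilon(\rho)=1$.
Any antipode must therefore send it to $\rho^{-1}$, which does not exist in the polynomial algebra $\G$ unless $\rho=\one$.
For this reason the Hopf algebra of~\cite{Th} is $\G$ with formal inverses of the residues adjoined, as specified in the proof given there (following~\cite{Ma,Bo18}).
I denote this localization by $\Gh$.
The homomorphisms $\Delta$ and $\epsilon$ extend to it by $\Delta\rho^{-1}=\rho^{-1}\otimes\rho^{-1}$ and $\epsilon(\rho^{-1})=1$.
The bialgebra axioms persist, because an algebra homomorphism on $\Gh$ is determined by its values on $\G$.

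For a commutative unital $\Q$-algebra $\mathcal A$ with product $m$ and unit $u$, the linear maps $\Gh\to\mathcal A$ form a monoid under the convolution $\phi*\psi=m\circ(\phi\otimes\psi)\circ\Delta$, with neutral element $u\circ\epsilon$.
The algebra homomorphisms form a submonoid, since $m$ is an algebra homomorphism when $\mathcal A$ is commutative.

For a set $\Vt$ of vertex graphs, the \emph{contraction closure} $\overline{\TG(\Vt)}$ consists of all contractions $\Gamma/\Theta$ of 2-graphs $\Gamma\in\TG(\Vt)$.
These are precisely the non-zero entries of the matrices $M_R$ with all vertex graphs of $R$ in $\Vt$.
Let $\Gh_\Vt\subseteq\Gh$ be the subalgebra generated by $\overline{\TG(\Vt)}$ and the inverses of the residues in this set.

\begin{theorem}[Hopf algebra of 2-graphs]\label{th:hopf}
\leavevmode
\begin{enumerate}
\item[(1)] $\Gh$ is a Hopf algebra: there is a unique linear map $S:\Gh\to\Gh$ with $S*\id=\id*S=u\circ\epsilon$.
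\item[(2)] For every commutative unital $\Q$-algebra $\mathcal A$, the algebra homomorphisms $\phi:\Gh\to\mathcal A$ form a group under convolution, and the inverse of $\phi$ is $\phi\circ S$.
\item[(3)] For every set $\Vt$ of vertex graphs, $\Gh_\Vt$ is a Hopf subalgebra of $\Gh$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $G=(R,E)$, let $M_G$ be the block of $M_R$ indexed by the subsets of $E$.
It is triangular when the subsets are listed by increasing size, and its diagonal entries are residues.
So it is invertible over $\Gh$, and I define
\begin{equation}\label{eq:antipode}
\boxed{\ S[R,E]:=M_G^{-1}(\emptyset,E)\ }
\end{equation}
This depends only on the class of $G$.
The matrix $M_{G\sqcup G'}$ is the Kronecker product of $M_G$ and $M_{G'}$, and the inverse of a Kronecker product is the Kronecker product of the inverses.
Hence $S$ is multiplicative.
As $S(\rho)=\rho^{-1}$ for residues, $S$ extends to an algebra homomorphism $\Gh\to\Gh$.

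(1) The first row $y$ and the last column $z$ of $M_G^{-1}$ are the unique solutions of
\begin{equation}\label{eq:systems}
\sum_{A\subseteq B}y(A)\,M(A,B)=\delta_{\emptyset,B}\,,\qquad
\sum_{B\subseteq A\subseteq E}M(B,A)\,z(A)=\delta_{B,E}\qquad(B\subseteq E).
\end{equation}
Fix $C\subseteq E$.
The equations for $y$ with $B\subseteq C$ are the equations for $y$ of the subgraph $(R,C)$.
By Lemma~\ref{lem:two}(b), the equations for $z$ with $B\supseteq C$ are the equations for $z$ of the contraction $(R/C,E\setminus C)$.
Therefore
\begin{equation}
y(C)=S[R,C]\,,\qquad z(C)=S[R/C,E\setminus C]\,.
\end{equation}
The first equation in \eqref{eq:systems} with $B=E$, and the second with $B=\emptyset$, now state that $S*\id$ and $\id*S$ agree with $u\circ\epsilon$ on $[R,E]$.
These three maps are algebra homomorphisms, so they agree on all of $\Gh$.
Inverses in a monoid are unique.

(2) The map $\phi\circ S$ is an algebra homomorphism, and $(\phi\circ S)*\phi=\phi\circ(S*\id)=u\circ\epsilon$.
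The same holds in the other order.

(3) Let the class $\Gamma$ of $G$ be an entry of $M_R$, where $R$ has its vertex graphs in $\Vt$.
By Lemma~\ref{lem:two}(b), all entries of $M_G$ are entries of $M_R$, so they lie in $\Gh_\Vt$.
The determinant of $M_G$ is the product of its diagonal entries, which are invertible in $\Gh_\Vt$.
Hence $S\Gamma\in\Gh_\Vt$ by Cramer's rule, and $\Delta\Gamma\in\Gh_\Vt\otimes\Gh_\Vt$ by Eq.\,\eqref{eq:matrix}.
For the remaining generators one has $S(\rho^{-1})=\rho$ and $\Delta\rho^{-1}=\rho^{-1}\otimes\rho^{-1}$.
\end{proof}

\begin{remark}[setting residues to one]
One often identifies all residues with $\one$ instead of inverting them.
That version is a quotient Hopf algebra of $\Gh$.
Indeed, the elements $\rho-\one$ generate a Hopf ideal, since $\Delta(\rho-\one)=(\rho-\one)\otimes\rho+\one\otimes(\rho-\one)$, $\epsilon(\rho-\one)=0$ and $S(\rho-\one)=-\rho^{-1}(\rho-\one)$.
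\end{remark}

\begin{example}[quartic matrix vertex]
Let $\rho$ be a single vertex whose vertex graph is a square, so $|\Aut\rho|=8$.
Two opposite half-edges can be glued in two ways.
Call the edge \emph{plain} if it joins the sections that lead to the same neighbouring half-edge, and \emph{twisted} otherwise.
Let $T$ be the 2-graph with one plain edge.
It arises from two gluings, so $|\Aut T|=4$.
Its contraction $\tau=\res T$ is a double-trace vertex, whose vertex graph consists of two disjoint loops and has $8$ automorphisms.
The two non-empty gluings on $\tau$ give the same 2-graph $L$, so $|\Aut L|=4$.

According to Thm.\,\ref{th:central}, the coefficient of $T\otimes L$ in $\Delta X$ is $8/(4\cdot4)=1/2$.
Directly, two 2-graphs contribute.
The torus $\Gamma$, with two plain edges, has $8$ automorphisms and contains $T$ twice.
The Klein bottle, with one plain and one twisted edge, has $4$ automorphisms and contains $T$ once.
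The total is $2/8+1/4=1/2$.

Writing $o$ for the vertex without half-edges, the matrix and the antipode of the torus are
\begin{equation}
M_\Gamma=\begin{pmatrix}\rho&T&T&\Gamma\\0&\tau&0&L\\0&0&\tau&L\\0&0&0&o\end{pmatrix},\qquad
S(\Gamma)=-\frac{\Gamma}{\rho\,o}+\frac{2\,TL}{\rho\,\tau\,o}\,.
\end{equation}
The disconnected boundary of $T$ needs no special treatment.
\end{example}

\end{document}
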